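\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\supp}{supp}

\title{Monochromatic Crossing-Free Spanning Trees in\\ Monotone and Separable Drawings of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\'arolyi, Pach, and T\'oth proved that every red--blue coloring of the edges of a straight-line drawing of $K_n$ has a monochromatic crossing-free spanning tree. Whether this extends to simple drawings is an open problem, even for $x$-monotone drawings. We prove it for all strongly c-monotone drawings, which include the $x$-monotone ones, and for all separable drawings, which include the generalized convex ones. Both results follow from one fixed point argument. This argument also reduces the general problem, which we do not settle, to a statement without colors about complete multipartite sub-drawings.
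\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{simple drawing} of a graph, the vertices are distinct points of the plane, the edges are Jordan arcs that pass through no other vertices, and two edges share at most one point, which is a common end-vertex or a proper crossing. A set of edges is \emph{crossing-free} if no two of them cross. Many theorems guarantee crossing-free spanning structures in straight-line drawings of the complete graph $K_n$. Their proofs use convex hulls and separating lines, so it is natural to ask which of them depend on simplicity alone. The best known question of this kind is Rafla's conjecture on crossing-free Hamiltonian cycles~\cite{rafla}. We consider its Ramsey-type counterpart. If the edges of $K_n$ are colored red and blue, then one of the two colors contains a spanning tree. The question is whether such a tree can be chosen crossing-free.

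\begin{conjecture}[see \cite{colored}]\label{conj:main}
For every simple drawing of $K_n$ and every coloring of its edges with red and blue, there is a crossing-free spanning tree whose edges all have the same color.
\end{conjecture}

\paragraph{Related work.}
K\'arolyi, Pach, and T\'oth~\cite{kpt} proved Conjecture~\ref{conj:main} for straight-line drawings, confirming a conjecture of Bialostocki and Dierker. Aichholzer, Hoffmann, Obenaus, Paul, Perz, Seiferth, Vogtenhuber, and Weinberger~\cite{colored} took up the problem for simple drawings and solved it for cylindrical drawings. For $x$-monotone drawings they obtained a much weaker statement: if the edges are colored with $\lceil (n+5)/6\rceil$ colors, then some crossing-free spanning tree misses a color. Conjecture~\ref{conj:main} asks for this with two colors. It also holds whenever one color contains a spanning complete bipartite graph, because every simple drawing of such a graph has a crossing-free spanning tree~\cite{shooting}.

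For Hamiltonian cycles, more classes are understood. Aichholzer, Orthaber, and Vogtenhuber proved Rafla's conjecture, and a strengthening for paths with prescribed ends, for strongly c-monotone and cylindrical drawings~\cite{aov} and later for separable drawings~\cite{separable}. Their proofs split the drawing and join paths found in the pieces. This does not carry over to colored trees, since different pieces may return trees of different colors.

\paragraph{Our contribution.}
We prove the following theorem. The classes are defined in Section~\ref{sec:classes}.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:main} holds for all strongly c-monotone drawings and for all separable drawings of $K_n$. In particular, it holds for all $x$-monotone, $x$-bounded, and generalized convex drawings.
\end{theorem}

For $x$-monotone drawings this lowers the number of colors in~\cite{colored} from linear to two. Together with the cylindrical case, it establishes Conjecture~\ref{conj:main} for the classes just mentioned. We also obtain it for twisted drawings and for drawings by shortest paths on any Riemannian surface.

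The proof does not use induction on the drawing. We put real weights on the edges and find the tree in the support of a fixed point. The drawing enters only through one of two conditions, neither of which mentions colors (Theorem~\ref{thm:criteria}). We have not been able to verify either condition for arbitrary simple drawings, so Conjecture~\ref{conj:main} remains open in general.

Several ingredients are classical. Shortening a structure by removing a crossing is folklore for Euclidean tours and matchings. Inequality~\eqref{eq:ptolemy} below is the exchange axiom for valuated matroids of rank two~\cite{dw}. Section~\ref{sec:cmon} uses the vertical decomposition from computational geometry. To the best of our knowledge, their combination in a fixed point argument is new, as are the results for the classes in Theorem~\ref{thm:main}.

\paragraph{Outline.}
Section~\ref{sec:classes} introduces the classes of drawings and the two conditions. In Section~\ref{sec:fixed} we show that each condition implies Conjecture~\ref{conj:main}. In Section~\ref{sec:verify} we verify the first condition for strongly c-monotone drawings and the second one for separable drawings. Section~\ref{sec:conclude} describes what is missing for the general case.

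\section{Classes of simple drawings}\label{sec:classes}

Throughout, $n\ge 2$, and $V$ and $E$ denote the vertex set and the edge set of $K_n$. Two drawings are \emph{weakly isomorphic} if the same pairs of edges cross in both. Conjecture~\ref{conj:main} depends only on the weak isomorphism class.

\paragraph{Strongly c-monotone drawings.}
A simple drawing is \emph{c-monotone} with respect to a point $O$ if every ray from $O$ meets every edge at most once and contains at most one vertex. The \emph{wedge} $\Lambda_e$ of an edge $e$ is the union of the rays from $O$ that meet $e$. The drawing is \emph{strongly c-monotone} if no two wedges cover the plane. If two points lie on a common ray, we say that the one farther from $O$ is \emph{above} the other. We need the following fact from~\cite{aov}.

\begin{observation}\label{obs:wedge}
In a strongly c-monotone drawing, an edge with both end-vertices in $\Lambda_e$ is contained in $\Lambda_e$.
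\end{observation}

Indeed, such an edge would otherwise pass around $O$, and its wedge would cover the complement of $\Lambda_e$.

A drawing is \emph{$x$-monotone} if every vertical line meets every edge at most once. It is \emph{$x$-bounded} if every edge stays between the vertical lines through its end-vertices. In both cases the vertices have distinct $x$-coordinates. Every $x$-monotone or $x$-bounded drawing of $K_n$ is weakly isomorphic to a strongly c-monotone drawing~\cite{aov}.

\paragraph{Separable drawings.}
A simple drawing is \emph{separable} if every edge $e$ is part of a simple closed curve $\gamma_e$ that has at most one point in common with each other edge. This class was introduced in~\cite{separable}, where it is shown to contain all generalized convex drawings. These are the drawings in which every triangle has a closed side that contains all edges between the vertices in that side.

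\paragraph{Contractible drawings.}
Let
\[
\Delta=\Bigl\{x\in\mathbb{R}^E : x_e\ge 0 \text{ for all } e\in E,\ \sum_{e\in E}x_e=1\Bigr\},
\]
and let $\supp x$ be the set of edges with $x_e>0$. For a subgraph $H$ of a drawing, the crossing-free subsets of $E(H)$ are the faces of a simplicial complex $X(H)$. We identify $X(H)$ with the set of all $x\in\Delta$ for which $\supp x$ is a crossing-free subset of $E(H)$.

We call $H$ \emph{multipartite} if it has an edge and is a complete multipartite graph after its isolated vertices are deleted. We call a drawing of $K_n$ \emph{contractible} if $X(H)$ is contractible for every multipartite subgraph $H$.

\paragraph{Uncrossable drawings.}
We call a drawing of $K_n$ \emph{uncrossable} if there is a function $\ell\colon E\to\mathbb{R}$ such that, whenever $ab$ and $cd$ cross,
\begin{equation}\label{eq:length}
\ell(ab)+\ell(cd)>\ell(ad)+\ell(cb)
\quad\text{and}\quad
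\ell(ab)+\ell(cd)>\ell(ac)+\ell(bd).
\end{equation}
Adding a constant to $\ell$ or multiplying it by a positive number preserves~\eqref{eq:length}. So we may assume that $\ell$ takes its values in $[0,1)$.

\section{A fixed point argument}\label{sec:fixed}

This section is devoted to the following theorem. Its proof uses only which pairs of edges cross, so it applies on any surface.

\begin{theorem}\label{thm:criteria}
Conjecture~\ref{conj:main} holds for every contractible drawing and for every uncrossable drawing.
\end{theorem}

Fix a red--blue coloring of $E$. To each $x\in\Delta$ we will assign a score $g_x(e)$ for every edge $e$. The scores have two properties. As long as neither color connects $V$ within $\supp x$, the edges of largest weight in $x$ have a low score. Moreover, the edges of highest score form a multipartite graph. We then look for a point $x$ whose support is crossing-free and consists of edges of high score.

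\subsection{Scoring the edges}

We call a function $g\colon E\to(0,\infty)$ \emph{Ptolemaic} if all distinct vertices $a,b,c,d$ satisfy
\begin{equation}\label{eq:ptolemy}
g(ab)\,g(cd)\le\max\{\,g(ac)\,g(bd),\ g(ad)\,g(bc)\,\}.
\end{equation}

\begin{lemma}\label{lem:ultra}
Let $D\colon E\to(0,\infty)$ satisfy $D(uv)\le\max\{D(ut),D(tv)\}$ for all distinct $t,u,v$, and let $\omega\colon V\to(0,\infty)$. Then $g(uv)=\omega(u)\,\omega(v)\,D(uv)$ is Ptolemaic.
\end{lemma}

\begin{proof}
All three products in~\eqref{eq:ptolemy} contain the same factor $\omega(a)\omega(b)\omega(c)\omega(d)$, so it suffices to consider $D$. By symmetry, let $D(ac)$ be the largest of $D(ac)$, $D(ad)$, $D(bc)$, and $D(bd)$. Then $D(ab)\le D(ac)$ and $D(cd)\le D(ac)$. If $D(bd)$ is at least $D(ab)$ or at least $D(cd)$, we get $D(ab)D(cd)\le D(ac)D(bd)$. Otherwise, the inequalities $D(ab)\le\max\{D(ad),D(bd)\}$ and $D(cd)\le\max\{D(bc),D(bd)\}$ give $D(ab)\le D(ad)$ and $D(cd)\le D(bc)$.
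\end{proof}

\begin{lemma}\label{lem:argmax}
The edges on which a Ptolemaic function attains its maximum form a multipartite graph.
\end{lemma}

\begin{proof}
Let $H$ be this graph. We have to show that non-adjacency is transitive on its non-isolated vertices. Equivalently, for an edge $ab$ of $H$, every other non-isolated vertex $c$ must be adjacent to $a$ or $b$. Let $cd$ be an edge of $H$. If $d\in\{a,b\}$, we are done. Otherwise~\eqref{eq:ptolemy} shows that $H$ contains both $ac$ and $bd$, or both $ad$ and $bc$.
\end{proof}

We say that a color \emph{spans} in $x$ if the edges of that color in $\supp x$ connect all of $V$. An edge $e$ is \emph{heaviest} in $x$ if $x_e=\max_f x_f$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:score}
There are Ptolemaic functions $g_x$, depending continuously on $x\in\Delta$, with the following property. If neither color spans in $x$, then every heaviest edge $e$ of $x$ satisfies
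\[
g_x(e)\le\tfrac12\max_{f\in E}g_x(f).
\]
\end{lemma}

\begin{proof}
Fix a vertex $w$ and let $M=16n^2$. All quantities defined below depend continuously on $x$, and we omit $x$ from the notation.

We first map the vertices to the unit square. Give each edge the cost $\kappa(e)=1-x_e/\max_f x_f$. Thus $\kappa(e)=0$ for the heaviest edges, and $\kappa(e)=1$ exactly if $e\notin\supp x$. Let $\rho(w)=0$. For $u\ne w$, let
\[
\rho(u)=\min_P\ \max_{e\in P}\kappa(e),
\]
where $P$ ranges over all red paths from $w$ to $u$ in $K_n$. If there is no such path, let $\rho(u)=1$. Define $\beta$ in the same way using blue paths. We note two facts, which hold likewise for blue and $\beta$.
\begin{enumerate}
\item[(i)] If red does not span in $x$, then $\rho(u)=1$ for some vertex $u$.
\item[(ii)] If $uv$ is a heaviest edge and is red, then $\rho(u)=\rho(v)$.
\end{enumerate}

Next, let $\delta(uv)=\max\{|\rho(u)-\rho(v)|,\ |\beta(u)-\beta(v)|\}$ and
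\[
D(uv)=\max\Bigl\{\frac1M,\ \min_P\ \max_{e\in P}\delta(e)\Bigr\},
\]
where $P$ now ranges over all paths from $u$ to $v$ in $K_n$. The function $D$ satisfies the hypothesis of Lemma~\ref{lem:ultra}. Since a path has fewer than $n$ edges and $\delta$ satisfies the triangle inequality,
\begin{equation}\label{eq:D}
\frac{\delta(uv)}{n}\le D(uv)\le\max\Bigl\{\frac1M,\ \delta(uv)\Bigr\}\le 1.
\end{equation}

Finally, we define vertex weights that penalize a vertex for being dominated by another one. Let $A=2\rho+\beta$ and $B=\rho+2\beta$, and let
\[
h(u)=\max_{v\in V}\ \min\{A(v)-A(u),\ B(v)-B(u)\}.
\]
The choice $v=u$ shows that $h(u)\ge 0$. We set
\[
\omega(w)=\frac1{4n},\qquad \omega(u)=\frac1{1+Mh(u)}\quad\text{for } u\ne w,
\]
and $g(uv)=\omega(u)\,\omega(v)\,D(uv)$. By Lemma~\ref{lem:ultra}, $g$ is Ptolemaic. Let $\Gamma$ be its maximum.

Now suppose that neither color spans, and let $uv$ be a heaviest edge. The construction is symmetric in the colors, so we may assume that $uv$ is red. Let $a$ be a vertex that maximizes $A$. By~(i) we have $A(a)\ge2$, and hence $\rho(a)\ge\frac12$. In particular, $a\ne w$. Moreover, $h(a)=0$ and so $\omega(a)=1$. By~\eqref{eq:D},
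\[
\Gamma\ge g(wa)\ge\frac1{4n}\cdot\frac1{2n}=\frac2M.
\]

Let first $w\notin\{u,v\}$. By~(ii), $\rho(u)=\rho(v)$. Name the vertices so that $t=\beta(v)-\beta(u)\ge0$. Then $\delta(uv)=t$ and $h(u)\ge\min\{t,2t\}=t$. Therefore
\[
g(uv)\le\frac{\max\{1/M,\ t\}}{1+Mt}\le\frac1M\le\frac\Gamma2.
\]

Let next $v=w$. By~(ii), $\rho(u)=0$. Hence $u\ne a$ and $\delta(ua)\ge\frac12$, which gives $\Gamma\ge g(ua)\ge\omega(u)/(2n)$. On the other hand, $g(uw)\le\omega(u)/(4n)$. So again $g(uv)\le\Gamma/2$.
\end{proof}

\subsection{Both conditions imply the conjecture}

We use the following special case of the fixed point theorem of Eilenberg and Montgomery~\cite{em}. For convex values it is Kakutani's theorem.

\begin{theorem}[\cite{em}]\label{thm:em}
Let $\Phi$ assign to each point $x$ of a simplex $\Delta$ a contractible subcomplex $\Phi(x)$ of $\Delta$. If the set $\{(x,y):y\in\Phi(x)\}$ is closed, then $x\in\Phi(x)$ for some $x$.
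\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
Let $g_x$ be as in Lemma~\ref{lem:score} and let $\Gamma_x=\max_e g_x(e)$. We define a graph $H_x$ for each $x\in\Delta$.

If the drawing is contractible, let $H_x$ consist of the edges that maximize $g_x$. By Lemma~\ref{lem:argmax}, $X(H_x)$ is contractible.

If the drawing is uncrossable, choose $\ell\colon E\to[0,1)$ satisfying~\eqref{eq:length}, and let $H_x$ consist of the edges that maximize $g'_x(e)=g_x(e)\,2^{-\ell(e)}$. Suppose that two edges $ab$ and $cd$ of $H_x$ cross. By~\eqref{eq:ptolemy}, one of the other two perfect matchings on $\{a,b,c,d\}$ has a product of $g_x$-values that is at least $g_x(ab)\,g_x(cd)$. By~\eqref{eq:length}, its product of $g'_x$-values is strictly larger than $g'_x(ab)\,g'_x(cd)$. This contradicts the maximality of $ab$ and $cd$. Hence $H_x$ is crossing-free, and $X(H_x)$ is a simplex.

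In both cases, every edge $e$ of $H_x$ satisfies $g_x(e)>\Gamma_x/2$. In the second case this follows from $0\le\ell<1$. Also, $H_x$ is the set of maximizers of a function that depends continuously on $x$. Hence $H_{x'}\subseteq H_x$ for all $x'$ close enough to $x$, and the map $x\mapsto X(H_x)$ has a closed graph.

By Theorem~\ref{thm:em}, there is a point $x\in X(H_x)$. Its support is crossing-free and contained in $H_x$. In particular, a heaviest edge $e$ of $x$ has $g_x(e)>\Gamma_x/2$. By Lemma~\ref{lem:score}, one of the colors spans in $x$. So $\supp x$ contains a monochromatic spanning tree, and this tree is crossing-free.
\end{proof}

\section{Proving the conditions for sub-classes of simple drawings}\label{sec:verify}

\subsection{Strongly c-monotone drawings are contractible}\label{sec:cmon}

We collapse the complex $X(H)$ layer by layer, using a standard observation.

\begin{observation}\label{obs:collapse}
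Let $Y$ be a non-empty subcomplex of a finite simplicial complex $X$. Suppose that $X$ has a vertex $q$ such that the set of faces in $X\setminus Y$ is closed under adding $q$ and under removing $q$. Then $X$ collapses to $Y$.
\end{observation}

To see this, remove the pairs $(F,F\cup\{q\})$ with $F\in X\setminus Y$ and $q\notin F$ in order of decreasing size. Each removal is an elementary collapse.

Let $H$ be a multipartite subgraph of a strongly c-monotone drawing. We delete its isolated vertices, so that two vertices are adjacent in $H$ exactly if they lie in different parts.

Let $F$ be a face of $X(H)$. From each vertex $z$ we move away from $O$, along the ray through $z$, until we hit an edge of $F$. This edge, if it exists, is the \emph{roof} of $z$. The relatively open segment or half-line that we traverse is the \emph{slit} of $z$. The \emph{pattern} of $F$ records the roof of every vertex, or that it has none. The pattern determines the slits.

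For a pattern $\pi$, let $R_\pi$ be its set of roofs. Let $A_\pi$ be the set of edges in $E(H)\setminus R_\pi$ that cross no roof and meet no slit. The faces with pattern $\pi$ are exactly the sets $R_\pi\cup F'$, where $F'$ is a crossing-free subset of $A_\pi$.

\begin{lemma}\label{lem:apex}
For every pattern $\pi$, some edge of $A_\pi$ crosses no edge of $A_\pi$.
\end{lemma}

\begin{proof}
Let first $R_\pi=\emptyset$, so that all slits are half-lines. Take any edge $e$ of $H$ and list the vertices in $\Lambda_e$ in angular order. The first and the last vertex lie in different parts, and hence so do two consecutive ones. Let $q$ be the edge between these two. By Observation~\ref{obs:wedge}, $q$ lies in $\Lambda_e$, so the interior of $\Lambda_q$ contains no vertex. Thus $q\in A_\pi$. An edge of $A_\pi$ that crosses $q$ enters the region above $q$ in $\Lambda_q$. This region has no vertex in its interior and is bounded by $q$ and two slits. The edge can neither end in the region nor leave it without meeting a slit or meeting $q$ a second time. So there is no such edge.

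Now let $R_\pi\ne\emptyset$. Choose a roof $e$ whose wedge has the smallest angle. Let $z_0$ and $z_{k+1}$ be the end-vertices of $e$, and let $z_1,\dots,z_k$ be the vertices with roof $e$, in angular order from $z_0$ to $z_{k+1}$. Then $k\ge1$. Since $z_0$ and $z_{k+1}$ lie in different parts, $q=z_iz_{i+1}$ is an edge of $H$ for some $i$. By Observation~\ref{obs:wedge}, $\Lambda_q$ is the part of $\Lambda_e$ between $z_i$ and $z_{i+1}$.Both end-vertices of $q$ lie on or below $e$, and at least one of them lies strictly below $e$. As $q$ and $e$ share at most one point, $q$ runs below $e$. Let $C$ be the region of $\Lambda_q$ between $q$ and $e$. It is bounded by $q$, by a part of $e$, and by the slits of those end-vertices of $q$ that do not lie on $e$.

\emph{We claim that the interior of $C$ contains no vertex and that $q$ meets no slit.} Consider a ray $r$ from $O$ in the interior of $\Lambda_q$, and move along $r$ from $e$ towards $O$. A vertex on $r$ below $e$ has a roof, and this roof is not $e$, because $z_i$ and $z_{i+1}$ are consecutive. Hence one of two things happens. Either we meet no roof and no vertex, or we first meet a relative interior point of some roof $f(r)$. Roofs do not cross each other, so the outcome, including the edge $f(r)$, is locally constant in $r$. It is therefore the same for all these rays.

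In the first case, all vertices in the interior of $\Lambda_q$ lie above $e$, and so do their slits. The claim follows. In the second case, a single roof $f$ runs directly below $e$ through all of $\Lambda_q$. Every vertex in the interior of $\Lambda_q$ lies either above $e$ or below $f$, and the slits of the latter end on or below $f$. The edge $f$ neither crosses $e$ nor meets the slits of $z_i$ and $z_{i+1}$, so these two vertices lie on or above $f$. If $q$ passed strictly below $f$, then $q$ and $f$ would have two points in common. Hence $q$ runs between $f$ and $e$, and the claim follows again.

Suppose that an edge of $R_\pi\cup A_\pi$ crosses $q$. Then it enters the interior of $C$, where it cannot end. It cannot leave $C$ either, since it does not cross $e$, meets no slit, and cannot meet $q$ a second time. So no edge of $R_\pi\cup A_\pi$ crosses $q$. Finally, $\Lambda_q$ has a smaller angle than $\Lambda_e$, so $q$ is not a roof. Thus $q\in A_\pi$, and $q$ is as required.
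\end{proof}

\begin{theorem}\label{thm:cmon}
Every strongly c-monotone drawing of $K_n$ is contractible.
\end{theorem}

\begin{proof}
Let $F\subseteq F'$ be faces of $X(H)$. Each slit of $F'$ is contained in the corresponding slit of $F$. If the two patterns differ, then one of these inclusions is proper, because two edges of $F'$ cannot cross. We can therefore list the patterns as $\pi_0,\pi_1,\dots,\pi_m$ such that the pattern of a face never comes later than that of a face containing it. Here $\pi_0$ is the pattern of the empty face. The faces with patterns $\pi_0,\dots,\pi_j$ then form a subcomplex $X_j$.

Let $q_j$ be the edge that Lemma~\ref{lem:apex} provides for $\pi_j$. The set of faces with pattern $\pi_j$ is closed under adding and removing $q_j$. Hence $X_0$ is a cone with apex $q_0$. By Observation~\ref{obs:collapse}, $X_j$ collapses to $X_{j-1}$ for every $j\ge1$. So $X(H)=X_m$ is contractible.
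\end{proof}

\subsection{Separable drawings are uncrossable}\label{sec:separable}

In a straight-line drawing, the Euclidean length satisfies~\eqref{eq:length}. In a separable drawing we replace it by a count of separating curves, in the spirit of Crofton's formula.

\begin{theorem}\label{thm:separable}
Every separable drawing of $K_n$ is uncrossable.
\end{theorem}

\begin{proof}
The curve $\gamma_e$ passes through no vertex other than the end-vertices of $e$. Otherwise, the edge from such a vertex to an end-vertex of $e$ would meet $\gamma_e$ twice. Let $s_e(uv)=1$ if $u$ and $v$ lie in different open sides of $\gamma_e$, and let $s_e(uv)=0$ otherwise. An edge other than $e$ meets $\gamma_e$ at most once. So if both of its end-vertices lie in the same closed side of $\gamma_e$, then the whole edge does. We define $\ell(uv)=\sum_{e\in E}s_e(uv)$.

Let $ab$ and $cd$ cross. By symmetry, it suffices to prove the first inequality in~\eqref{eq:length}. We claim that every edge $e$ satisfies
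\begin{equation}\label{eq:cut}
s_e(ab)+s_e(cd)\ge s_e(ad)+s_e(cb).
\end{equation}
If the right-hand side is $0$, there is nothing to show. So assume, by symmetry, that $a$ and $d$ lie in different open sides of $\gamma_e$. If the left-hand side were $0$, then $ab$ would lie in the closed side of $a$ and $cd$ in the closed side of $d$, and these edges could not cross. Hence the left-hand side is at least $1$. If the right-hand side is $2$, then none of the four vertices lies on $\gamma_e$. In that case both sides of~\eqref{eq:cut} have the same parity, so the left-hand side is $2$ as well. This proves~\eqref{eq:cut}.

For $e=ab$, the right-hand side of~\eqref{eq:cut} is $0$. On the other hand, $s_e(cd)=1$, because the only point of $cd$ on $\gamma_e$ is its crossing with $ab$. Summing~\eqref{eq:cut} over all edges $e$ thus gives a strict inequality.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:criteria}, \ref{thm:cmon}, and~\ref{thm:separable}. We record two more classes. In the \emph{twisted drawing} on the vertices $1,\dots,n$, two edges cross exactly if they are of the form $ab$ and $cd$ with $a<c<d<b$~\cite{pst}. By a \emph{shortest-path drawing} we mean a simple drawing on a Riemannian surface in which every edge is a shortest path between its end-vertices.

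\begin{proposition}
Twisted drawings and shortest-path drawings of $K_n$ are uncrossable. Hence they satisfy Conjecture~\ref{conj:main}.
\end{proposition}

\begin{proof}
For the twisted drawing let $\ell(ij)=(j-i)^2$. If $a<c<d<b$, the two differences in~\eqref{eq:length} are $2(c-a)(b-d)$ and $2(d-a)(b-c)$, and both are positive. For a shortest-path drawing let $\ell$ be the length. If $ab$ and $cd$ cross at $p$, then the path from $a$ via $p$ to $d$ has a corner at $p$ and so is longer than $ad$. The same holds for $cb$, $ac$, and $bd$, which gives~\eqref{eq:length}.
\end{proof}

\section{Conclusion}\label{sec:conclude}

We extended the theorem of K\'arolyi, Pach, and T\'oth to strongly c-monotone, separable, twisted, and shortest-path drawings. By Theorem~\ref{thm:criteria}, a positive answer to the following question would settle Conjecture~\ref{conj:main} completely.

\begin{question}\label{q:contractible}
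Is every simple drawing of $K_n$ contractible?
\end{question}

Part of this is true in general.

\begin{proposition}
Let $H$ be a multipartite subgraph of a simple drawing of $K_n$. If one of the parts of $H$ has at most two vertices, then $X(H)$ is contractible.
\end{proposition}

\begin{proof}
Let $v$ be a vertex in such a part, and restrict the drawing to the non-isolated vertices of $H$. Let $F$ be a non-empty face of $X(H-v)$. By a lemma of Fulek and Ruiz-Vargas~\cite{frv}, in the form given in~\cite{gpt}, at least two edges at $v$ cross no edge of $F$. At most one edge at $v$ is missing from $H$, so one of these edges, say $q_F$, belongs to $H$. The faces of $X(H)$ that restrict to $F$ on $H-v$ are closed under adding and removing $q_F$. We remove them by Observation~\ref{obs:collapse}, treating the faces $F$ in order of decreasing size. What remains is the simplex formed by the edges of $H$ at $v$.
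\end{proof}

So Question~\ref{q:contractible} concerns only graphs whose parts all have at least three vertices. The proof of Lemma~\ref{lem:apex} shows where the difficulty lies. It needs the edge between two consecutive vertices below a roof to run alongside that roof. In an arbitrary simple drawing, this edge may take a different route. This already happens in c-monotone drawings that are not strongly c-monotone, which makes them a natural next case.

It would also be interesting to know which simple drawings are uncrossable. In such a drawing, a Hamiltonian cycle of minimum length is crossing-free by~\eqref{eq:length}, and so is a Hamiltonian path of minimum length between any two given vertices. Uncrossable drawings therefore satisfy Rafla's conjecture and its strengthening from~\cite{aov}, in addition to Conjecture~\ref{conj:main}.

\end{document}
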